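# GHZ and conference key capacity of quantum networks with repeaters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of a network of Bell pairs for distributing GHZ states or conference key was recently determined when every node is a user. It equals the classical rate given by communication for omniscience. We study networks that also contain repeaters. When no two repeaters are adjacent, we determine the capacity exactly, with a strong converse. In general the classical formula is false: quantum repeaters can beat every protocol that first turns each Bell pair into a secret bit. For three users the supremum of the gain is exactly 12/11. For arbitrarily many users it lies between 11/9 and 3/2. The upper bound improves the polynomial-time approximation of the capacity from a factor 2 to 3/2.

## 1. Problem and results

A *network* consists of a node set $V$, links $e\subseteq V$ with $|e|\ge2$, and nonnegative integer weights $w_e$. Rational weights are handled by scaling. At blocklength $n$, the nodes of $e$ share $nw_e$ qubit GHZ states. In a *Bell network* all links have two nodes.

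A set $A\subseteq V$ of $k\ge2$ nodes are *users*. The other nodes are *repeaters*. All nodes are trusted, have quantum memory, and may use local operations and any finite number of rounds of public classical communication (LOCC).

In a key protocol, each user $a$ outputs $K_a\in\{1,\dots,M\}$. Let $F$ be the transcript. The error $\varepsilon$ is the total variation distance between $(F,(K_a)_{a\in A})$ and $(F,K,\dots,K)$, where $K$ is uniform and independent of $F$.

Let $C_{\rm key}$ be the supremum of the rates $n^{-1}\log M$ achievable with vanishing error. Logarithms are binary. Define $C_{\rm GHZ}$ in the same way for distilling GHZ states shared by the users. Measuring GHZ states gives key, so $C_{\rm GHZ}\le C_{\rm key}$. We prove all lower bounds for $C_{\rm GHZ}$ and all upper bounds for $C_{\rm key}$, and write $C_q$ for either.

### Previous results

Measuring every qubit in the computational basis gives a classical network of shared keys. Let $H(T)$ be the total weight of the links meeting $T$. By Csiszár and Narayan [2], the key capacity of this classical network is

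$$
C_{cl}=\max\left\{\kappa:\ \begin{array}{l}\text{some }R\in\mathbb R^V\text{ has }R(V)+\kappa=H(V)\text{ and}\\ R(T)+\kappa\le H(T)\text{ whenever }T\cap A\ne\emptyset\end{array}\right\},\tag{1}
$$

where $R(T)=\sum_{v\in T}R_v$. This is the *omniscience program*. It is solvable in polynomial time, since separation is submodular minimization.

For a Bell network, the *partition bound* is

$$
C_{\rm part}=\min_{\mathcal P}\frac{\text{weight of the links joining different parts of }\mathcal P}{|\mathcal P|-1}.
$$

The minimum is over partitions of $V$ into at least two parts, each containing a user.

- **Without repeaters**, Sun [3] proved $C_q=C_{cl}$. For Bell networks this equals $C_{\rm part}$, as also shown by Shekhar and Elkouss [4] and by Ishihara, Roga and Takeoka [5].
- **With repeaters**, the best general converse I know of is $C_q\le C_{\rm part}$ [5, Theorem 5]. The capacity is evaluated in [5, Theorem 6] for a symmetric complete graph with one repeater.
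- The polynomial-time upper and lower bounds of Bäuml, Azuma, Kato and Elkouss [6] differ by a factor 2.

Thus $C_{cl}$ and $C_{\rm part}$ are the two natural candidates for the capacity with repeaters. We show that neither is correct in general.

### New results

**Theorem 1 (exact capacity).** Suppose no link contains two repeaters. Then $C_q=C_{cl}$. More precisely, at blocklength $n$, at least $nC_{cl}-|V|(|V|+1)$ GHZ states can be distilled without error, and every key protocol satisfies

$$\log M\le nC_{cl}+2\log\frac1{1-\varepsilon}.$$

There is a Bell network of this kind with $C_q=12/7$ and $C_{\rm part}\ge7/4$.

**Theorem 2 (all Bell networks).** Every Bell network satisfies $C_{cl}\le C_q\le\frac32C_{cl}$. With three users, $C_q\le\frac{12}{11}C_{cl}$.

**Theorem 3 (quantum advantage).** There are Bell networks with three users for which $C_q/C_{cl}$ is arbitrarily close to $12/11$. There are Bell networks with $C_q/C_{cl}>11/9$.

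The advantage appears already with six nodes. Take users $1,2,3$ and repeaters $12,13,23$. Repeater $ij$ shares two Bell pairs with each of users $i$ and $j$, and one Bell pair with each other repeater.

Each repeater makes a Bell measurement on its two qubits of the repeater triangle. The outcomes lie in $\mathbb F_2^2$ and are uniform subject to $y_{12}+y_{13}+y_{23}=0$. Each repeater sends its outcome to its two users under one-time pads. All users then know the same four secret bits, whereas $C_{cl}\le15/4$ (Section 7).

### Method

The starting point is the idea of Milosavljevic, Pawar, El Rouayheb, Gastpar and Ramchandran [1]. They fix the total communication rate, so that the omniscience constraints become those of an intersecting submodular function. Dilworth truncation then reduces the dual to a partition.

With repeaters, only sets that share a user can be uncrossed, and the same reduction gives a forest of sets instead of a partition. We turn each set into a quantum converse inequality and combine these inequalities by interpolation along the forest.

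## 2. The dual of the omniscience program

A *cover* is a multiset $\mathcal F$ of $N$ subsets of $V$, each containing a user, such that every node lies in exactly $L$ members and $1\le L<N$. Its cost is

$$c(\mathcal F)=\sum_{T\in\mathcal F}H(T)-L\,H(V).$$

In a Bell network, a link $uv$ contributes $w_{uv}\,d(u,v)$ to the cost. Here $d(u,v)$ counts the members containing $u$ but not $v$, which is half the number of members separating $u$ and $v$.

A cover is *nested* if $V\notin\mathcal F$ and any two members sharing a user are comparable under inclusion.

**Lemma 4.** $C_{cl}=\min_{\mathcal F}c(\mathcal F)/(N-L)$, and a nested cover attains the minimum.

*Proof.* Program (1) is feasible: take $\kappa=0$ and assign the weight of each link to one of its nodes. Its dual minimizes $\sum_T\mu_TH(T)-\ell H(V)$ subject to

$$\mu\ge0,\qquad \sum_{T\ni v}\mu_T=\ell\ \text{ for all }v,\qquad \sum_T\mu_T-\ell=1,$$

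where $T$ ranges over sets containing a user. A bipartition separating two users shows that the dual is feasible. Rational dual solutions are covers up to scaling, which gives the formula.

Take an optimal cover. If incomparable members $T,T'$ share a user, replace them by $T\cap T'$ and $T\cup T'$. This preserves $N$ and $L$. It does not increase the cost, since $H$ is submodular. It increases $\sum_T|T|^2$, so the process terminates. Finally delete all copies of $V$, which changes neither $c$ nor $N-L$. ∎

In a nested cover, fix an order among equal members. The members containing a given user form a chain. Give them *depths* $1,\dots,L$, starting from the largest. If $T$ lies in the chains of two users, the members above $T$ are the same in both chains. So depth is well defined, and $\mathcal F$ is a rooted forest with the following properties.

- **(F1)** The members of each depth partition the users. The children of a member of depth less than $L$ partition its users.
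- **(F2)** A node in $T$ lies in all ancestors of $T$.
- **(F3)** Each depth has at least two members, so $N\ge2L$.

For (F3), a unique member of depth 1 would equal $V$ by (F2), and the number of members cannot decrease with depth.

## 3. Achievability

A *linear state* has the form

$$|\mathcal X|^{-1/2}\sum_{x\in\mathcal X}e^{i\phi(x)}\bigotimes_{v\in V}|G_vx\rangle .$$

Here $\mathcal X$ is a vector space over $\mathbb F_2$, the linear maps $G_v$ to bit strings are jointly injective, and the phases are arbitrary. Its *rank function* is $H(T)=\operatorname{rank}(G_v)_{v\in T}$. The network state is linear, with the function $H$ of Section 1.

The following is coherent omniscience, in the spirit of [7, 8].

**Lemma 5.** Let $(R,\kappa)$ satisfy the constraints in (1) for the rank function of a linear state. Then $n$ copies of the state yield at least $n\kappa-|V|(|V|+1)$ exact GHZ states among the users.

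*Proof.* For every set $S$ that omits a user, the constraints give $R(S)\ge H(V)-H(V\setminus S)$. In particular $R_v\ge0$.

Choose independently for each node $v$ a uniformly random linear hash of its string, with $\lceil nR_v\rceil+|V|$ output bits. Let $\mathcal C\subseteq\mathcal X^n$ be the joint kernel.

Fix a nonempty $S$ that omits a user. At most $2^{nR(S)}$ vectors $x$ have nonzero strings exactly at the nodes of $S$. Each lies in $\mathcal C$ with probability at most $2^{-nR(S)-|V|}$. A union bound over $S$ gives hashes for which every user's string is injective on $\mathcal C$. Also $\dim\mathcal C\ge n\kappa-|V|(|V|+1)$.

Each node measures and broadcasts its hash. The state becomes a superposition, with amplitudes of equal modulus, over a known coset of $\mathcal C$. The repeaters measure their qubits in the Hadamard basis and broadcast the results, which only introduces known signs. Each user's string determines the element of the coset. So one user can remove the phases, and local relabelling gives $\dim\mathcal C$ GHZ states. ∎

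In particular $C_q\ge C_{cl}$ for every network.

## 4. A converse from a cover

Let $\Psi$ be the network state at blocklength $n$. Given positive semidefinite operators $E_v$ on the nodes' systems, put

$$Z(T)=2^{nH(T)}\Big\langle\Psi\Big|\bigotimes_{v\in T}E_v\Big|\Psi\Big\rangle,$$

with the identity acting outside $T$.

**Proposition 6.** Suppose a cover $\mathcal F$ satisfies

$$Z(V)^L\le\prod_{T\in\mathcal F}Z(T)\tag{2}$$

for all such operators. Then every key protocol satisfies

$$(N-L)\log M\le n\,c(\mathcal F)+N\log\frac1{1-\varepsilon}.$$

The use of Hölder's inequality below resembles the classical strong converse of Tyagi and Narayan [9].

*Proof.* By keeping private outcomes and discarded systems in memory, we may put each round in a standard form. One node applies measurement operators $\{O_x\}$ with $\sum_xO_x^\dagger O_x=I$ and broadcasts $x$. The node and the operators are determined by the earlier messages.

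For a transcript $f$, let $O_v(f)$ be the ordered product of node $v$'s operators, and put $E_v(f)=O_v(f)^\dagger O_v(f)$. For a user with final measurement $\{\Lambda_{v,f,j}\}_j$, put

$$E_v(f,j)=O_v(f)^\dagger\Lambda_{v,f,j}O_v(f).$$

For a repeater put $E_v(f,j)=E_v(f)$. Define

$$P_T(f,j)=\Big\langle\Psi\Big|\bigotimes_{v\in T}E_v(f,j)\Big|\Psi\Big\rangle .$$

Then $P_V(f,j)$ is the probability that the transcript is $f$ and all keys equal $j$.

Let $\pi_v(f)$ be the product of $\Pr(F_t=f_t\mid F_{<t}=f_{<t})$ over the rounds $t$ in which $v$ speaks. After a prefix of probability zero, choose any conditional distribution. The transcript has probability $P(f)=\prod_v\pi_v(f)$. Set

$$Q_T(f,j)=P_T(f,j)\prod_{v\notin T}\pi_v(f).$$

This describes a run in which the nodes of $T$ follow the protocol, while all other messages are sampled from the public history alone.

If $T$ contains a user, then $\sum_{f,j}Q_T(f,j)\le1$. To see this, note first that

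$$\sum_j\bigotimes_{v\in T}E_v(f,j)\le\bigotimes_{v\in T}E_v(f),$$

because the left side keeps only the constant tuples of keys. Next, summing over the rounds from last to first gives

$$\sum_f\ \prod_{v\notin T}\pi_v(f)\ \bigotimes_{v\in T}E_v(f)=I.$$

Each node is omitted by $N-L$ members. Hence (2) gives

$$\prod_{T\in\mathcal F}Q_T(f,j)\ge2^{-nc(\mathcal F)}P(f)^{N-L}P_V(f,j)^L.$$

Take $N$th roots, sum over $(f,j)$, and apply Hölder's inequality:

$$
\begin{aligned}
2^{nc(\mathcal F)/N}&\ge\sum_{f,j}P(f)^{1-L/N}P_V(f,j)^{L/N}\\
&\ge M^{1-L/N}\sum_{f,j}\min\{P(f)/M,\ P_V(f,j)\}\\
&=M^{1-L/N}(1-\varepsilon).\qquad∎
\end{aligned}
$$

## 5. The tensor inequality and Theorem 1

### Contractions

Give each link a variable $x_e\in\{0,1\}^{nw_e}$. Write $x_v=(x_e)_{e\ni v}$, and let $\mathcal H_v$ be the Hilbert space of node $v$. Let $\partial T$ be the set of links meeting both $T$ and its complement.

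Let $\mathcal K_T$ be the space of functions of $(x_e)_{e\in\partial T}$ with values in $\bigotimes_{v\in T}\mathcal H_v$, with the $\ell^2$ norm.

For disjoint $T,T'$ and $y\in\mathcal K_T$, $y'\in\mathcal K_{T'}$, define $y*y'\in\mathcal K_{T\cup T'}$ as follows. Take the pointwise tensor product, and sum over the variables of the links that lie inside $T\cup T'$ and meet both sets. This operation is associative and commutative. Cauchy–Schwarz in the summed variables gives

$$\|y*y'\|\le\|y\|\,\|y'\|.\tag{3}$$

For shared variables that are not summed, one also uses $\sum_x\alpha_x\beta_x\le(\sum_x\alpha_x)(\sum_x\beta_x)$ for nonnegative numbers.

Put $\Phi_v(x_v)=E_v^{1/2}|x_v\rangle$, and let $\Phi_T$ be the $*$-product of the $\Phi_v$ with $v\in T$. Expanding $\Psi$ in the computational basis gives

$$Z(T)=\|\Phi_T\|^2.$$

By (3), inequality (2) holds whenever $L=1$. Proposition 6 therefore recovers the known bound $C_q\le C_{\rm part}$. The next statement goes beyond partitions. It is related to the quantum Finner inequality of [10].

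**Proposition 7.** If no link contains two repeaters, every nested cover satisfies (2).

*Proof.* By continuity, assume that all $E_v$ are positive definite.

**Step 1: weighted norms.** Let $U$ be a nonempty set of users and $h$ a repeater. Define $\rho_{h,U}$ from $E_h$ by two operations. Trace out the links that do not meet $U$. Then dephase, in the computational basis, the remaining links that are not contained in $U\cup\{h\}$.

The operator $\rho_{h,U}$ is positive definite. It acts on $\mathcal K_U$ through the variables of the links that contain $h$ and meet $U$. Since no link contains two repeaters, different repeaters act on different tensor factors.

For a vector $\theta$ indexed by the repeaters, put

$$\rho_U^\theta=\bigotimes_h\rho_{h,U}^{\theta_h},\qquad \|y\|_\theta=\|\rho_U^{\theta/2}y\|\quad(y\in\mathcal K_U).$$

For a set $S$ of repeaters with indicator vector $\mathbf 1_S$, expanding the squared norm gives

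$$\|y\|_{\mathbf 1_S}=\|y*\Phi_S\|.\tag{4}$$

The operators $\rho_{h,U}$ commute for fixed $U$. By Hölder's inequality in a common eigenbasis, $\|y\|_\theta$ is log-convex in $\theta$.

**Step 2: merging.** Let $U_1,\dots,U_p$ partition $U$. Let $\theta^1,\dots,\theta^p$ be nonnegative vectors whose sum $\theta$ is at most 1 in every coordinate. We claim that

$$\|y_1*\cdots*y_p\|_\theta\le\prod_i\|y_i\|_{\theta^i}\qquad\text{for all }y_i\in\mathcal K_{U_i}.\tag{5}$$

The admissible tuples $(\theta^i)$ form a product of simplices. At a vertex, $\theta^i=\mathbf 1_{S_i}$ for disjoint sets $S_i$, and (5) follows from (3) and (4). It remains to show that the tuples satisfying (5) form a convex set.

Take two such tuples. Let $(\theta^i(\zeta))_i$ be the affine function of $\zeta\in\mathbb C$ that equals them at $\zeta=0$ and $\zeta=1$, and let $\theta(\zeta)=\sum_i\theta^i(\zeta)$. For unit vectors $y,y_1,\dots,y_p$, consider

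$$g(\zeta)=\Big\langle y\,\Big|\,\rho_U^{\theta(\zeta)/2}\Big(\rho_{U_1}^{-\theta^1(\zeta)/2}y_1*\cdots*\rho_{U_p}^{-\theta^p(\zeta)/2}y_p\Big)\Big\rangle .$$

This function is entire and is bounded on the strip $0\le\operatorname{Re}\zeta\le1$. Imaginary powers are unitary and commute with the corresponding real powers, so $|g|\le1$ on both boundary lines. The three-lines theorem gives $|g|\le1$ on $[0,1]$. This proves convexity, and hence (5).

**Step 3: induction along the forest.** For $T\in\mathcal F$, put $U=T\cap A$ and $D=L+1-\operatorname{depth}(T)$. Let $\mathcal F_T$ consist of $T$ and its descendants. Let $m(T)_h$ count the members of $\mathcal F_T$ that contain the repeater $h$. We prove by induction on $D$ that

$$\|\Phi_U\|_{m(T)/D}^{\,D}\le\prod_{T'\in\mathcal F_T}\|\Phi_{T'}\|.\tag{6}$$

For $D=1$ this is (4).

For $D>1$, let $T_i$ be the children of $T$, let $U_i=T_i\cap A$, and put $m'=\sum_im(T_i)$. If $m'_h>0$, then by (F2) the repeater $h$ also lies in $T$ and in its $L-D$ ancestors. It lies in only $L$ members altogether, so $m'_h\le D-1$. Thus (5) applies to the vectors $m(T_i)/(D-1)$.

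Since $m(T)=\mathbf 1_{T\setminus A}+m'$, log-convexity, (4) and (5) give

$$
\|\Phi_U\|_{m(T)/D}^{D}\le\|\Phi_T\|\,\|\Phi_U\|_{m'/(D-1)}^{D-1}\le\|\Phi_T\|\prod_i\|\Phi_{U_i}\|_{m(T_i)/(D-1)}^{D-1}.
$$

The induction hypothesis now gives (6).

Finally, let $T_i$ be the members of depth 1. Then $\sum_im(T_i)=L\mathbf 1$. By (4), (5) and (6),

$$\|\Phi_V\|^L=\|\Phi_A\|_{\mathbf 1}^L\le\prod_i\|\Phi_{T_i\cap A}\|_{m(T_i)/L}^L\le\prod_{T\in\mathcal F}\|\Phi_T\|.\qquad∎$$

### Proof of Theorem 1

Lemma 5 gives the lower bound. For the upper bound, apply Propositions 6 and 7 to an optimal nested cover. By (F3), $N/(N-L)\le2$.

For the example, take three repeaters. For each pair of repeaters, add two users, each joined to both by a link of weight 1. There are six users and twelve links.

Take the six singleton users and the three sets consisting of a pair of repeaters with its two users. This cover has $N=9$, $L=2$ and cost 12. Hence $C_{cl}\le12/7$.

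Suppose a set has $u\ge1$ users, $j$ repeaters and $i$ internal links. For $j=0,1,2,3$, respectively, $i$ is at most $0$, $u$, $u+\min(u,2)$ and $2u$. As $u\le6$, in each case

$$7i\le12(u-1)+8j.$$

The set has $H=2u+4j-i$. So $\kappa=12/7$ is feasible in (1), with $R_v=2/7$ at users and $R_v=20/7$ at repeaters. Thus $C_q=C_{cl}=12/7$.

Since $C_{\rm part}\ge C_q$, an admissible partition into $p\le6$ parts cuts at least $\lceil12(p-1)/7\rceil$ links. For $p=2,\dots,6$ these numbers are $2,4,6,7,9$. Hence $C_{\rm part}\ge7/4$. ∎

## 6. Proof of Theorem 2

We know $C_{cl}\le C_q\le C_{\rm part}$, so it suffices to bound $C_{\rm part}$. Fix an optimal nested cover, with $p_j$ members of depth $j$.

### Any number of users

We adapt the threshold rounding of Călinescu, Karloff and Rabani [11] to the forest.

For each $j$, order the members of depth $j$ uniformly at random. Assign each node to the first member containing it, and assign all uncovered nodes to one fixed member. By (F1), this gives a partition $\mathcal P_j$ into $p_j$ parts, each containing a user.

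Fix a link $uv$. Let $a_j$, $b_j$ and $o_j$ count the members of depth $j$ containing only $u$, only $v$, and both. Then $\sum_ja_j=\sum_jb_j=d(u,v)$. If $a_j+b_j=0$, the link is not cut. Otherwise $\mathcal P_j$ cuts it with probability at most

$$\frac{a_j+b_j}{a_j+b_j+o_j}.$$

By (F2), the depths at which a node appears form an initial interval. Let these intervals end at $j_u$ and $j_v$, with $j_u\le j_v$.

- For $j\le j_u$, both nodes appear. If $a_j+b_j>0$, the denominator is at least 2. So the probability is at most $(a_j+b_j)/2$.
- For $j>j_u$, we have $a_j=0$, so the probability is at most $b_j$.

The probabilities therefore sum to at most $\frac32d(u,v)$. Summing over links,

$$(N-L)\,C_{\rm part}=\sum_j(p_j-1)\,C_{\rm part}\le\tfrac32c(\mathcal F).$$

### Three users

We use the following rounding theorem [12, 13]. Suppose each node $v$ is assigned a probability vector $y_v\in\mathbb R^3$, and the three users receive the three unit vectors. Then some partition separating the users cuts weight at most

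$$\tfrac{12}{11}\sum_{uv}w_{uv}\cdot\tfrac12\|y_u-y_v\|_1.$$

Let $D$ be the number of depths with three members. These are the last $D$ depths. The first $L-D$ depths all split the users in the same way, say as $\{1\},\{2,3\}$.

Let $\mathcal F_1$ consist of the first $D$ members of user 1's chain and the last $D$ members of the chains of users 2 and 3. Let $\mathcal F_2$ consist of the remaining $2(L-D)$ members.

Every node lies in exactly $D$ members of $\mathcal F_1$. Indeed, suppose it lies in $i$ members of user 1's chain, necessarily the first $i$.

- If $i>D$, it lies in fewer than $L-D$ other members. By (F2), it lies in none of the last $D$ members for users 2 and 3.
- If $i\le D$, it lies in at least $L-D$ other members. By (F2), these include all $L-D$ members containing $\{2,3\}$. It lies in no other member of $\mathcal F_2$.

If $D>0$, let $y_v$ list the fractions of the three chains of $\mathcal F_1$ that contain $v$. The rounding theorem gives $2D\,C_{\rm part}\le\frac{12}{11}c(\mathcal F_1)$.

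Every member of $\mathcal F_2$ separates two users, so its cut has weight at least $C_{\rm part}$. Hence $(L-D)C_{\rm part}\le c(\mathcal F_2)$.

An empty family has cost zero. Adding the two bounds and using $N-L=L+D$ gives $C_{\rm part}\le\frac{12}{11}C_{cl}$. ∎

## 7. Proof of Theorem 3

### Parity checks from cycles

A *check* of weight $\omega$ on a node set $S$, $|S|\ge2$, is a linear state in which the nodes of $S$ hold $\omega$-bit strings constrained only to sum to zero. Its rank function is

$$T\mapsto\omega\big(|S\cap T|-\mathbf 1[S\subseteq T]\big).$$

The next lemma is entanglement swapping around a cycle. Related identities underlie the quantum summation protocols of [14].

**Lemma 8.** A cycle through $S$ with $\omega/2$ Bell pairs on each edge is locally unitarily equivalent to a check of weight $\omega$. For $|S|=2$, the cycle consists of two parallel edges.

*Proof.* It suffices to treat $\omega=2$. Let $m=|S|$. For $y=(y',y'')\in\mathbb F_2^2$, let $\sigma_y$ be the Pauli matrix $X^{y'}Z^{y''}$. At each node use the Bell basis $2^{-1/2}\sum_{s,t}\sigma_y(s,t)|s,t\rangle$.

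The amplitude of $(y_1,\dots,y_m)$ is $2^{-m}\operatorname{tr}(\sigma_{y_1}\cdots\sigma_{y_m})$. It equals $\pm2^{1-m}$ if $\sum_iy_i=0$, and zero otherwise. ∎

**Lemma 9.** Consider a product of checks, and numbers $\lambda_v$ with $\lambda_a=\kappa$ for every user $a$. Suppose that, for each user $a$, the weight of every check can be divided among its nodes so that $a$ receives 0 and every other node $v$ receives $\lambda_v$ in total. Then GHZ rate $\kappa$ is achievable.

*Proof.* Let $\delta_v$ be the weight of the checks containing $v$. Let $\omega[T]$ be the weight of the checks contained in $T$. The rank function is $H(T)=\delta(T)-\omega[T]$.

If $T$ contains the user $a$, the division for $a$ shows that $\omega[T]\le\lambda(T)-\kappa$, with equality for $T=V$. So $R_v=\delta_v-\lambda_v$ satisfies (1), and Lemma 5 applies. ∎

### The networks

The geometry comes from integrality gap constructions for Multiway Cut [12, 13, 15, 16]. Such a gap shows only that partitions are expensive. Here we also need a protocol.

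Fix $k\ge3$ and integers $q/2\le B<q$. User $a$ is the point $qe_a\in\mathbb Z^k$. The repeaters are the points of $\{0,\dots,B\}^k$ with coordinate sum $q$. Write $m(v)$ for the number of nonzero coordinates of $v$.

For $2\le m\le k$, define positive numbers by

$$r_2=1,\qquad r_{m+1}=\frac{(m-1)\,r_m}{kB+m-q},\qquad \omega_m=r_m(mB+m-q-1).$$

Use Lemma 8 to install two kinds of checks.

- For each $z\in\{0,\dots,B\}^k$ with sum $q+1$, install a check of weight $\omega_{m(z)}$ on $\{z-e_i:z_i>0\}$.
- For each repeater $v$ and each $a$ with $v_a=B$, install a check of weight $\omega_{m(v)}$ between $v$ and user $a$.

By symmetry, the links at each user have the same total weight $\kappa$.

**Lemma 10.** This network has $C_q=\kappa$.

*Proof.* The cut around one user gives $C_q\le\kappa$. For the reverse inequality, we apply Lemma 9 with $\lambda_v=\omega_{m(v)}$ at repeaters. Fix a user $a$ and divide the weights as follows.

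- A check containing user $a$ goes to its repeater. A check containing another user goes to that user.
- A check $z$ with $z_a>0$ goes entirely to $z-e_a$.
- A check $z$ with $z_a=0$ gives $r_{m(z)}(B+1-z_i)$ to $z-e_i$, for each $i$ with $z_i>0$. These shares sum to $\omega_{m(z)}$.

User $a$ receives 0, and every other user receives $\kappa$. Now let $v$ be a repeater with $m(v)=m$.

If $v_a>0$, it receives exactly one contribution, of size $\omega_m$. This comes from the check $v+e_a$ if $v_a<B$, and from its check with user $a$ if $v_a=B$.

If $v_a=0$, it receives $\omega_{m+1}$ from $v+e_a$. It receives $r_m(B-v_i)$ for each of its nonzero coordinates $i$. It receives $r_{m+1}B$ for each of the other $k-m-1$ coordinates. The total is

$$r_m(mB-q)+r_{m+1}(kB+m-q)=r_m(mB-q+m-1)=\omega_m.\qquad∎$$

### Bounding the classical capacity

The sets $\{v:v_a\ge j\}$, for $1\le a\le k$ and $1\le j\le q$, form a cover with $N=kq$ and $L=q$. Links between repeaters have $d=1$, and links at users have $d=q-B$. By Lemma 4,

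$$C_{cl}\le\frac{k\kappa(q-B)+W/2}{(k-1)q},\qquad W=\sum_zm(z)\,\omega_{m(z)}.\tag{7}$$

For $k=3$, $q=2$, $B=1$, doubling all weights gives the six-node network of Section 1. There $C_q=4$ and $C_{cl}\le15/4$.

In general, counting compositions gives

$$\kappa=\sum_{m=2}^k\binom{k-1}{m-1}\binom{q-B-1}{m-2}\omega_m,$$

$$W=k\sum_{m=2}^k\binom{k-1}{m-1}\left[\binom q{m-1}-m\binom{q-B}{m-1}\right]\omega_m.$$

Both counts use $B\ge q/2$. In the first, no part of a composition of $q-B$ exceeds $B$. In the second, at most one part of a composition of $q+1$ does.

Let $q\to\infty$ with $B=\beta q$ for a fixed rational $\beta\in(1/2,1)$. Put $\gamma=1-\beta$ and

$$u_m=\binom{k-1}{m-1}\frac{m\beta-1}{(k\beta-1)^{m-2}}.$$

We have $r_m\sim(m-2)!\,\big(q(k\beta-1)\big)^{2-m}$. So (7) and Lemma 10 give

$$
\limsup_{q\to\infty}\frac{C_{cl}}{C_q}\le\frac k{k-1}\left[\gamma+\frac{\sum_{m=2}^ku_m(1-m\gamma^{m-1})/(m-1)}{2\sum_{m=2}^ku_m\gamma^{m-2}}\right].\tag{8}
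$$

**Three users.** Take $\beta=2/3$. Then $u_2=2/3$ and $u_3=1$. The right side of (8) is

$$\frac32\left(\frac13+\frac5{18}\right)=\frac{11}{12}.$$

With Theorem 2, this shows $C_q/C_{cl}\to12/11$.

**Many users.** Take $\beta=3/5$ and let $k\to\infty$. Then

$$\frac{u_m}k\to\hat u_m=\frac{m\beta-1}{(m-1)!\,\beta^{m-2}}.$$

Dominated convergence applies because $u_m/k\le m4^{m-2}/(m-1)!$. Writing $m\beta-1=(m-1)\beta-\gamma$ shows that $\sum_{m\ge2}\hat u_m\gamma^{m-2}$ telescopes to $\beta$.

For $m=2,\dots,8$, the terms $\hat u_m(1-m\gamma^{m-1})/(m-1)$ are at most

$$0.04,\ \ 0.17334,\ \ 0.16075,\ \ 0.08411,\ \ 0.03139,\ \ 0.00926,\ \ 0.00228.$$

For $m\ge9$, bound each term by $\hat u_m/(m-1)$. This is below $0.00049$ at $m=9$, and successive ratios are below $1/5$. The whole sum is therefore below $0.50175$. The limit of the right side of (8) is below

$$0.4+\frac{0.50175}{1.2}=0.818125<\frac9{11}.$$

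Choosing first $k$ and then $q$ large gives $C_q/C_{cl}>11/9$. ∎

These networks also give a Multiway Cut integrality gap above $11/9$. That is not a new record: recent lower bounds are $1.22232$ [17] and $1.2325$ [18]. The new statement is that a quantum protocol attains this ratio.

## 8. What remains open

I have not found a formula for the capacity of every network with adjacent repeaters. The supremum of $C_q/C_{cl}$ over Bell networks is determined here for three users, but for unrestricted $k$ it is only shown to lie in $(11/9,\,3/2]$. It is also open whether $C_q=C_{cl}$ whenever the repeaters of a Bell network induce a forest.
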